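\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\eqfdd}{\stackrel{\rm fdd}{=}}
\newcommand{\neqfdd}{\stackrel{\rm fdd}{\neq}}

\begin{document}

\title{A short proof of scaling transition for\\ long-range dependent Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
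Puplinskait\.e and Surgailis proved that Gaussian random fields on $\Z^2$ with an anisotropic power-law spectral singularity exhibit scaling transition and have Type I distributional long-range dependence. We give a short, self-contained proof of their theorem. The five scaling regimes follow from one substitution and one application of dominated convergence. The dependence of the well-balanced limit in every direction, originally obtained from the theory of Schwartz distributions, follows from convexity: increments on two unit squares that meet at a corner are positively correlated.
\end{abstract}

{\small\noindent{\it Keywords:} scaling transition; long-range dependence; Gaussian random field; rectangular increments; fractional Brownian sheet}

\section{Introduction}

Consider a stationary random field (RF) $X$ on $\Z^2$ and, for $\gamma>0$, its partial sums
\[
S_{n\gamma}(x,y):=\sum_{1\le t\le nx}\ \sum_{1\le s\le n^\gamma y}X(t,s),\qquad (x,y)\in\R^2_+ .
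\]
Suppose that for each $\gamma>0$ there are a nontrivial RF $V_\gamma$ and numbers $A_n(\gamma)\to\infty$ with
\begin{equation}\label{lim}
A_n(\gamma)^{-1}S_{n\gamma}\ \limfdd\ V_\gamma,\qquad n\to\infty .
\end{equation}
Following \cite{ps15,ps16}, $X$ exhibits {\it scaling transition} at $\gamma_0>0$ if
\begin{equation}\label{trans}
V_\gamma\eqfdd V_+\ \ (\gamma>\gamma_0),\qquad V_\gamma\eqfdd V_-\ \ (\gamma<\gamma_0),\qquad V_+\neqfdd aV_-\ \ \text{for all } a>0 .
\end{equation}
The limit $V_{\gamma_0}$ is then called {\it well-balanced}, and $V_\pm$ are called {\it unbalanced}.

This note concerns centered Gaussian RFs with covariance $\E X(0,0)X(t,s)=\int_{\Pi^2}\e^{\ii(tu+sv)}f(u,v)\dd u\dd v$ and spectral density
\begin{equation}\label{f}
f=gh,\qquad h(u,v):=\big(u^2+c|v|^{2H_2/H_1}\big)^{-H_1/2}.
\end{equation}
Here $c,H_1,H_2>0$, $H_1H_2<H_1+H_2$, and $g\ge0$ is bounded and continuous at the origin, with $g(0,0)=1$. For $H_1,H_2\ne1$, Puplinskait\.e and Surgailis \cite[Theorem 3.1]{ps15} identified all the limits \eqref{lim} and showed that scaling transition occurs at $\gamma_0=H_1/H_2$. They also showed that $V_{\gamma_0}$ is the only limit whose rectangular increments are neither independent nor invariant in any direction. The last property is called Type I distributional long-range dependence (LRD).

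The proof in \cite{ps15} has two parts. The first computes limits of covariances, regime by regime. The second and longer part treats the increments of $V_{\gamma_0}$. It extends $V_{\gamma_0}$ to a generalized RF, approximates indicators by test functions and conversely, applies the structure theorem for distributions supported at a point, and reaches oblique directions by rotation.

Later papers enlarge the class of models. Bierm\'e, Durieu and Wang \cite{bdw17} prove one invariance principle covering the critical and non-critical regimes of a random graph model on $\Z^d$. Pilipauskait\.e and Surgailis \cite{pis17} treat linear and subordinated RFs in the spatial domain. Surgailis \cite{s23} allows more general spectral densities and treats the boundary values $H_i=1$; for the convergence of covariances when $H_1,H_2\neq1$ he refers to \cite{ps15}.

We prove the whole theorem of \cite{ps15}, as Theorem \ref{main} below, from two observations.

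\begin{itemize}
\item Frequency variables enter the spectral representation of $V_{\gamma_0}$ in four places. The four unbalanced limits arise by putting zero in one of these places. This gives a single formula for all five regimes, and a single majorant by monotonicity.
\item Every direction is perpendicular to a line that separates a unit square from one of its diagonal neighbors. So one covariance has to be computed, whatever the direction. It equals the integral of a mixed difference of $h$ against a positive weight, and this difference is positive because $p\mapsto p^{-H_1/2}$ is strictly convex.
\end{itemize}

The second observation replaces all of \cite[Section 4]{ps15} in the proof of the theorem. Rescaling the spectral integral and passing to the limit under it is the standard method, used in \cite{ps15} as well; here it is only arranged so as to be done once. Testing dependence on a pair of unit squares appears in \cite[Section 2]{ps16} for the fractional Brownian sheet, with distant squares and an explicit covariance. The identity \eqref{double} below is the spectral form of the familiar computation of the lag-one correlation of fractional Gaussian noise. We have not seen the argument with touching squares and convexity elsewhere. No result of the cited papers is used in the proofs.

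\medskip

{\it Notation.} $\R_+:=(0,\infty)$ and $\Pi:=[-\pi,\pi]$. The label fdd refers to finite-dimensional distributions, $[x]$ is the integer part, and $|I|$ is the length of an interval $I$. The letter $C$ stands for finite constants that do not depend on $n,u,v$.

\section{Rectangular increments and Type I distributional LRD}

The definitions in this section come from \cite{ps15,ps16}. Let $V$ be an RF on $[0,\infty)^2$ that vanishes on the axes. Its {\it increment} on a rectangle $K=(x_1,x_2]\times(y_1,y_2]\subset\R_+^2$ is
\[
V(K):=V(x_2,y_2)-V(x_1,y_2)-V(x_2,y_1)+V(x_1,y_1).
\]
The increments are {\it stationary} if their joint laws are unchanged by a common translation of the rectangles within $\R^2_+$.

\begin{definition}
Let $V$ have stationary rectangular increments, and let $\ell$ be a line through the origin. The increments are called
\begin{itemize}
\item[(i)] {\it independent in direction $\ell$} if $V(K)$ and $V(K')$ are independent whenever $K$ and $K'$ lie on opposite sides of a line perpendicular to $\ell$;
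\item[(ii)] {\it invariant in direction $\ell$} if $V(K+z)=V(K)$ a.s.\ whenever $z\in\ell$ and $K,K+z\subset\R_+^2$;
\item[(iii)] {\it dependent} if there is no $\ell$ for which (i) or (ii) holds.
\end{itemize}
\end{definition}

\begin{definition}
An RF $X$ satisfying \eqref{lim} for all $\gamma>0$ has {\it Type I distributional LRD} if $V_\gamma$ has dependent rectangular increments for exactly one value $\gamma=\gamma_0$. The LRD is {\it isotropic} when $\gamma_0=1$ and {\it anisotropic} otherwise.
\end{definition}

For $0<\cH\le1$ put $b_\cH(x,x'):=\frac12(x^{2\cH}+x'^{2\cH}-|x-x'|^{2\cH})$. The {\it fractional Brownian sheet} $B_{\cH_1,\cH_2}$ is the centered Gaussian RF with covariance $b_{\cH_1}(x,x')\,b_{\cH_2}(y,y')$.

If $\cH_1=1/2$, then $b_{\cH_1}(x,x')=\min(x,x')$, so the covariance of the increments on $I\times J$ and $I'\times J'$ has the factor $|I\cap I'|$. Hence the increments are independent in the horizontal direction. If $\cH_1=1$, then $b_{\cH_1}(x,x')=xx'$, so $B_{1,\cH_2}(x,y)=xB_{1,\cH_2}(1,y)$ a.s. Hence the increments are invariant in the horizontal direction. The same statements hold for $\cH_2$ and the vertical direction.

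\section{Main result}

Put
\[
\gamma_0:=H_1/H_2,\qquad \alpha_1:=H_1-H_1/H_2,\qquad \alpha_2:=H_2-H_2/H_1 .
\]
The condition $H_1H_2<H_1+H_2$ gives $\alpha_1,\alpha_2<1$. The function $h$ decreases in $|u|$ and in $|v|$, and
\begin{equation}\label{hom}
h(u/\lambda,\,v/\lambda^{\gamma_0})=\lambda^{H_1}h(u,v),\qquad\lambda>0 .
\end{equation}
We also use the functions
\[
\varphi_x(u):=\int_0^x\e^{\ii tu}\dd t,\qquad F(u):=|\varphi_1(u)|^2=\frac{2(1-\cos u)}{u^2},\qquad w(u):=\frac1{1+u^2}.
\]
Since $|\varphi_x(u)|\le\min(x,2/|u|)$,
\begin{equation}\label{phi}
|\varphi_x(u)|^2\le(x^2+4)\,w(u).
\end{equation}

Let $W$ be a Hermitian complex Gaussian white noise on $\R^2$ with $\E|W(\mathrm du,\mathrm dv)|^2=\mathrm du\dd v$. All the scaling limits have the form
\begin{equation}\label{V}
V_\gamma(x,y):=\int_{\R^2}\varphi_x(\tau_1u)\,\varphi_y(\tau_2v)\sqrt{h(\tau_3u,\tau_4v)}\;W(\mathrm du,\mathrm dv),\qquad x,y\ge0 .
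\end{equation}
The vector $\tau=(\tau_1,\dots,\tau_4)$ and the normalizing exponent $H(\gamma)$ are given in the following table. The last two columns are needed only in the proof of Theorem \ref{main}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cl|c|c|l||c|c}
&regime&$V_\gamma$&$\tau$&$2H(\gamma)$&$\varepsilon_n$&$\lambda_n$\\ \hline
(0)&$\gamma=\gamma_0$&$V_{\gamma_0}$&$(1,1,1,1)$&$1+H_1+\gamma$&--&$n$\\
(1)&$\gamma>\gamma_0,\ H_1<1$&$V_+$&$(1,1,1,0)$&$1+H_1+\gamma$&$n^{\gamma_0-\gamma}$&$n$\\
(2)&$\gamma>\gamma_0,\ H_1>1$&$V_+$&$(0,1,1,1)$&$2+\gamma(1+\alpha_2)$&$n^{1-\gamma/\gamma_0}$&$n^{\gamma/\gamma_0}$\\
(3)&$\gamma<\gamma_0,\ H_2<1$&$V_-$&$(1,1,0,1)$&$1+\gamma(1+H_2)$&$n^{\gamma/\gamma_0-1}$&$n^{\gamma/\gamma_0}$\\
(4)&$\gamma<\gamma_0,\ H_2>1$&$V_-$&$(1,0,1,1)$&$1+\alpha_1+2\gamma$&$n^{\gamma-\gamma_0}$&$n$
\end{tabular}
\end{center}

\begin{proposition}\label{prop}
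{\rm(i)} In each of the five regimes,
\begin{equation}\label{M}
M(u,v):=w(\tau_1u)\,w(\tau_2v)\,h(\tau_3u,\tau_4v)
\end{equation}
is integrable on $\R^2$, and \eqref{V} defines a centered Gaussian RF with stationary rectangular increments.

\smallskip\noindent
{\rm(ii)} For some constants $\kappa_\pm>0$,
\[
V_+\eqfdd\kappa_+\begin{cases}B_{(1+H_1)/2,\;1/2},&H_1<1,\\ B_{1,\;(1+\alpha_2)/2},&H_1>1,\end{cases}
\qquad
V_-\eqfdd\kappa_-\begin{cases}B_{1/2,\;(1+H_2)/2},&H_2<1,\\ B_{(1+\alpha_1)/2,\;1},&H_2>1.\end{cases}
\]
\end{proposition}

\begin{proof}
(i) We have $h(u,v)\le h(u,0)=|u|^{-H_1}$ and $h(u,v)\le h(0,v)=c^{-H_1/2}|v|^{-H_2}$. Let $\theta:=H_1H_2/(H_1+H_2)<1$. The geometric mean of the two bounds, with weights $\theta/H_1$ and $\theta/H_2$, gives
\[
h(u,v)\le C|u|^{-\theta}|v|^{-\theta}.
\]
Moreover, by \eqref{hom},
\begin{equation}\label{marg}
\int_\R h(u,v)\dd u=C_1|v|^{-\alpha_2}\quad(H_1>1),\qquad \int_\R h(u,v)\dd v=C_2|u|^{-\alpha_1}\quad(H_2>1).
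\end{equation}
In the respective cases, $C_1:=\int_\R h(u,1)\dd u$ and $C_2:=\int_\R h(1,v)\dd v$ are finite, and the exponent $\alpha_i$ is positive. So in every regime $\int M$ is at most a constant times a product of one or two integrals $\int_\R w(u)|u|^{-\alpha}\dd u$ with $0\le\alpha<1$, and these are finite.

By \eqref{phi}, the integrand in \eqref{V} is therefore square integrable. Translating a rectangle by $(s,t)$ multiplies the integrand of its increment by $\e^{\ii(\tau_1su+\tau_2tv)}$. This leaves all covariances unchanged, so the increments are stationary.

(ii) The imaginary part of $\varphi_x\overline{\varphi_{x'}}$ is odd, and its real part is $\frac12(|\varphi_x|^2+|\varphi_{x'}|^2-|\varphi_{|x-x'|}|^2)$. As $|\varphi_x(u)|^2=x^2F(xu)$, it follows that
\[
\int_\R\varphi_x(u)\overline{\varphi_{x'}(u)}\,|u|^{-\alpha}\dd u=b_{(1+\alpha)/2}(x,x')\int_\R F(u)|u|^{-\alpha}\dd u,\qquad0\le\alpha<1 .
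\]
In regimes (1) and (3), the covariance of \eqref{V} is a constant times a product of two such integrals. In regimes (2) and (4), by \eqref{marg} and $\varphi_x(0)=x$, it is a constant times one such integral, multiplied by $b_1(x,x')$ and $b_1(y,y')$ respectively.
\end{proof}

The next lemma is proved in Section 4.

\begin{lemma}\label{lem}
The RF $V_{\gamma_0}$ has dependent rectangular increments.
\end{lemma}

\begin{theorem}[{\cite[Theorem 3.1]{ps15}}]\label{main}
Let $X$ be a centered stationary Gaussian RF on $\Z^2$ with spectral density \eqref{f}, where $c,H_1,H_2>0$, $H_1H_2<H_1+H_2$ and $H_1,H_2\ne1$. Then, for every $\gamma>0$,
\begin{equation}\label{conv}
n^{-H(\gamma)}S_{n\gamma}\ \limfdd\ V_\gamma,\qquad n\to\infty,
\end{equation}
with $V_\gamma$ and $H(\gamma)$ given by \eqref{V} and the table. The RF $X$ exhibits scaling transition at $\gamma_0=H_1/H_2$. It has Type I distributional LRD, isotropic if $H_1=H_2$ and anisotropic if $H_1\ne H_2$.
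\end{theorem}

\begin{remark}
The ordering $H_1\le H_2$ assumed in \cite{ps15} is not needed. In regimes (2) and (4), that paper writes the limits as integrals against a one-dimensional noise. By \eqref{marg}, this is the same as \eqref{V} in law, with
\[
C_1=c^{(1-H_1)/2}B\big(\tfrac12,\tfrac{H_1-1}2\big),\qquad C_2=\gamma_0\,c^{-\gamma_0/2}B\big(\tfrac{\gamma_0}2,\tfrac{\alpha_1}2\big),
\]
where $B(\cdot,\cdot)$ is the beta function. Two multiplicative constants in $V_-$ are misprinted in the arXiv version of \cite{ps15}, and \eqref{V} corrects them. For $H_2<1$ a factor $c^{-H_1/4}$ is missing there. For $H_2>1$ the constant denoted there by $\rho_2^2$ should be $\gamma_0B(\gamma_0/2,\alpha_1/2)$. In all other respects the limits and the exponents $H(\gamma)$ are those of \cite{ps15}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
All the RFs are centered Gaussian, so \eqref{conv} amounts to convergence of covariances. Fix $x,y,x',y'>0$. Put $m:=n^\gamma$, $x_n:=[nx]/n$, $y_n:=[my]/m$, define $x_n',y_n'$ likewise, and set
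\[
\Phi_n(u,v):=\varphi_{x_n}(u)\overline{\varphi_{x_n'}(u)}\,\varphi_{y_n}(v)\overline{\varphi_{y_n'}(v)} .
\]
Splitting $[0,[nx]]$ into unit intervals gives $\varphi_1(u)\sum_{t=0}^{[nx]-1}\e^{\ii tu}=\varphi_{[nx]}(u)=n\varphi_{x_n}(nu)$, and similarly in the second coordinate. Hence
\begin{equation}\label{cov}
\E S_{n\gamma}(x,y)S_{n\gamma}(x',y')=n^2m^2\int_{\R^2}\Phi_n(nu,mv)\,h(u,v)\,G(u,v)\dd u\dd v,
\end{equation}
where $G(u,v):=g(u,v)/(F(u)F(v))$ on $\Pi^2$ and $G:=0$ elsewhere. Since $F\ge4/\pi^2$ on $\Pi$, the function $G$ is bounded. It is continuous at the origin, with $G(0,0)=1$.

Let $\sigma=\sigma(n)$ be the vector $\tau$ with its zero entry, if there is one, replaced by $\varepsilon_n$. Then $\tau_i\le\sigma_i\le1$ and $\sigma\to\tau$. In every row of the table,
\[
\frac{\sigma_1}{n}=\frac{\sigma_3}{\lambda_n},\qquad \frac{\sigma_2}{m}=\frac{\sigma_4}{\lambda_n^{\gamma_0}},\qquad n^{2H(\gamma)}=nm\,\sigma_1\sigma_2\,\lambda_n^{H_1}.
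\]
Substitute $(\sigma_1u/n,\,\sigma_2v/m)$ for $(u,v)$ in \eqref{cov}. By these identities and \eqref{hom},
\[
n^{-2H(\gamma)}\,\E S_{n\gamma}(x,y)S_{n\gamma}(x',y')=\int_{\R^2}\Phi_n(\sigma_1u,\sigma_2v)\,h(\sigma_3u,\sigma_4v)\,G\Big(\frac{\sigma_1u}n,\frac{\sigma_2v}m\Big)\dd u\dd v .
\]
For $uv\ne0$ the integrand tends, by continuity, to
\[
\varphi_x(\tau_1u)\overline{\varphi_{x'}(\tau_1u)}\,\varphi_y(\tau_2v)\overline{\varphi_{y'}(\tau_2v)}\,h(\tau_3u,\tau_4v),
\]
whose integral is $\E V_\gamma(x,y)V_\gamma(x',y')$. By \eqref{phi}, the modulus of the integrand is at most
\[
C\,w(\sigma_1u)\,w(\sigma_2v)\,h(\sigma_3u,\sigma_4v)\ \le\ C\,M(u,v),
\]
because $\sigma_i\ge\tau_i$ and $w,h$ decrease in the absolute values of their arguments. Proposition \ref{prop}(i) and dominated convergence now give \eqref{conv}.

By Proposition \ref{prop}(ii), the variance of $V_+(x,1)$ is a positive multiple of $x^{1+\min(H_1,1)}$, and that of $V_-(x,1)$ is a positive multiple of $x$ or of $x^{1+\alpha_1}$. Since $\alpha_1<\min(H_1,1)$, the exponents differ, and \eqref{trans} follows.

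Finally, each of $V_\pm$ is a multiple of a fractional Brownian sheet with one index equal to $1/2$ or $1$. By Section 2, its increments are independent or invariant along an axis. Together with Lemma \ref{lem}, this shows that $V_\gamma$ has dependent rectangular increments exactly when $\gamma=H_1/H_2$.
\end{proof}

\section{Proof of Lemma \ref{lem}}

Write $V:=V_{\gamma_0}$ and $K:=(2,3]^2$. For $z=(s,t)\in(-2,2)^2$, formula \eqref{V} gives
\[
r(z):=\E V(K)V(K+z)=\int_{\R^2}\cos(su+tv)\,F(u)F(v)\,h(u,v)\dd u\dd v .
\]
The weight $F(u)F(v)h(u,v)$ is integrable and almost everywhere positive. So $r$ is continuous, and for $z\ne0$
\[
\E\big(V(K+z)-V(K)\big)^2=2\big(r(0)-r(z)\big)>0 .
\]
Thus the increments are invariant in no direction.

Next we show that $r(1,1)=r(1,-1)>0$. Since $h$ is even in $u$, in both integrals the cosine may be replaced by $\cos u\cos v$. The double angle formula gives
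\begin{equation}\label{double}
F(u)\cos u=2F(2u)-F(u).
\end{equation}
Apply \eqref{double} in both variables and expand. Each of the four resulting terms is integrable by \eqref{phi} and Proposition \ref{prop}(i). Rescaling the doubled variables, we obtain
\[
r(1,\pm1)=\int_{\R^2}F(u)F(v)\Big[h\big(\tfrac u2,\tfrac v2\big)-h\big(\tfrac u2,v\big)-h\big(u,\tfrac v2\big)+h(u,v)\Big]\dd u\dd v .
\]
Now $h(u,v)=\psi(u^2+c|v|^{2/\gamma_0})$, where $\psi(p):=p^{-H_1/2}$ satisfies $\psi''>0$. For $uv\ne0$ the bracket therefore equals
\[
\int_{u^2/4}^{u^2}\ \int_{c|v/2|^{2/\gamma_0}}^{c|v|^{2/\gamma_0}}\psi''(p+q)\dd q\dd p\ >\ 0 .
\]
Hence $r(1,\pm1)>0$. By continuity, there is $k\in(1,2)$ with $r(k,\pm k)>0$.

Let $\ell$ be any line through the origin, spanned by $(a,b)$ with $a\ge0$. Take $z:=(k,k)$ if $b\ge0$ and $z:=(k,-k)$ if $b<0$. The linear form $L(x,y):=ax+by$ maps the closure of $K$ onto an interval of length $a+|b|$, whereas $L(z)=k(a+|b|)>a+|b|$. So some level line of $L$, which is perpendicular to $\ell$, strictly separates $K$ from $K+z$. Since $r(z)>0$, the increments $V(K)$ and $V(K+z)$ are not independent. Thus the increments are independent in no direction, and the lemma is proved. \qed

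\end{document}
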